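\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Primitive $Q$-polynomial association schemes\\ with a relation of small valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bannai and Ito conjectured that a primitive $Q$-polynomial association scheme with
sufficiently many classes is $P$-polynomial. We prove this when the least nontrivial
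valency $k$ is bounded by any fixed power of the number of classes, and we list the
schemes that occur. Outside these families, a primitive $Q$-polynomial scheme has at most
$\exp(k^{o(1)})$ points. This settles Babai's conjecture on valencies for $Q$-polynomial
schemes, with the best possible bound for all large~$k$.
\end{abstract}

\section{Introduction}
Let $(X,S)$ be a primitive symmetric association scheme with $d$ classes (our
terminology is explained in the Appendix). Write $k_{\min}$ and $k_{\max}$ for the least
and the greatest valency of a non-diagonal basis relation.
\medskip

A conjecture of Bannai and Ito \cite[Section~III.6]{BI} (see also
\cite[Conjecture~4.2]{MT}) says that, for large $d$, such a scheme is $P$-polynomial if
and only if it is $Q$-polynomial. Martin and Williford \cite{MW} proved that only finitely
many $Q$-polynomial schemes have a given first multiplicity $m>2$, and Nozaki \cite{N}
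deduced the $P$-polynomial property when $|X|$ exceeds a Moore bound. Our first result
establishes the implication from $Q$ to $P$ whenever $k_{\min}$ is polynomial in~$d$.

\begin{theorem}\label{main}
For every $C>0$ there is $d_0$ such that any primitive $Q$-polynomial scheme with
$d\ge d_0$ classes and
$$
k_{\min}\le d^{\,C}
$$
is $P$-polynomial. Moreover, it is the scheme of a polygon, a Hamming graph, a Doob
graph, a Johnson graph, a halved cube, a folded cube, a folded Johnson graph or a folded
halved cube.
\end{theorem}

No group action is assumed, and nothing is assumed about the graph of valency $k_{\min}$.
That graph need not be the one named in the theorem.

\begin{example}\label{odd}
The Johnson scheme $J(2k-1,k-1)$ has $k_{\min}=k$, attained by the Odd graph. Here
$$
|X|=\binom{2k-1}{k-1},\qquad
k_{\max}=\binom{k-1}{\lfloor k/2\rfloor}\binom{k}{\lfloor k/2\rfloor}.
$$
\end{example}

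Schemes outside the above families are far smaller.

\begin{theorem}\label{order}
Let $\eps>0$. With finitely many exceptions, a primitive $Q$-polynomial scheme either
belongs to one of the families in Theorem~\ref{main} or satisfies
$|X|\le\exp(k_{\min}^{\,\eps})$.
\end{theorem}

Babai's conjecture, a combinatorial form of the Sims conjecture, asserts that
$k_{\max}\le f(k_{\min})$ for some function $f$ and all primitive schemes. Bang, Dubickas,
Koolen and Moulton proved it for $P$-polynomial schemes and recorded the $Q$-polynomial
case as open \cite[Section~11]{BDKM}. We determine the optimal function in this case for
all large arguments.

\begin{corollary}\label{babai}
Apart from finitely many schemes, the only primitive $Q$-polynomial schemes with
$k=k_{\min}\ge3$ and $|X|>2^k$ are those of Example~\ref{odd}. In particular, Babai's
conjecture holds for $Q$-polynomial schemes, and for all large $k$ we have
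$$
k_{\max}\le\binom{k-1}{\lfloor k/2\rfloor}\binom{k}{\lfloor k/2\rfloor},
$$
with equality only for $J(2k-1,k-1)$.
\end{corollary}

\begin{remark}
The mere existence of $f$ can be extracted from \cite{MW}. For $m>2$ the splitting field
is at most quadratic, so a basis relation of valency $k$ has $O(k^2)$ distinct
eigenvalues, and $|X|\le k^{O(k^2)}$. That argument says nothing about the structure of
the scheme. Our proof uses compactness and does not give a value of $d_0$. It also leaves
the Bannai--Ito conjecture open when $k_{\min}$ grows faster than every power of~$d$.
\end{remark}

In Section~\ref{s2} we show by reduction modulo $2$ that few relations have small valency.
In Section~\ref{s3} this is used to place the cosines on a linear or quadratic grid.
Section~\ref{s4} indexes the small relations by a numerical semigroup. In
Section~\ref{s5} we show that this semigroup has no gaps, and prove the results stated
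above.

\begin{notation}
The valency, the adjacency matrix and the cosine of $s\in S$ are $k_s$, $A_s$ and $t_s$.
The idempotents in the $Q$-polynomial ordering are $E_0,\dots,E_d$, and $m$ is the rank of
$E_1$. The unit vector in $\R^m$ representing $x\in X$ is $\hat x$. By $U_j$ we denote the
space of functions on $X$ given by real polynomials in $\hat x$ of degree at most $j$. The
splitting field is $K$. The height of an algebraic number is its absolute multiplicative
Weil height.
\end{notation}

\section{Polynomial functions on a primitive scheme}\label{s2}

In this section $(X,S)$ is a primitive $Q$-polynomial scheme with $m>2$. By
\cite{MW} we have $[K:\Q]\le2$.

Hanaki and Ponomarenko \cite[Theorem~2.1]{HP} proved that for a matrix in the adjacency
algebra over any field, equality of columns is a union of basis relations. As in their
modular absolute bound, this embeds a primitive scheme in a vector space over a finite
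field. We combine the embedding with a count of standard monomials (compare \cite{KS}).

\begin{lemma}\label{dim}
For all $j\ge0$ we have $\dim U_j\ge\binom{\lceil d/3\rceil}{j}$.
\end{lemma}

\begin{proof}
Let $R$ be the valuation ring of a prime of $K$ above $2$. Its residue field is $\F_q$
with $q\le4$. Choose $c\in K$ so that all entries of $B=c\sum_s(1-t_s)A_s$ lie in $R$ and
one of them is a unit. The reduction of $B$ is nonzero and has zero diagonal, so its
columns are not all equal. By \cite[Theorem~2.1]{HP} and primitivity they are pairwise
distinct. Thus the rows of $B$ are elements of $U_1$ whose reductions generate the algebra
of all functions $X\to\F_q$.

Order the monomials in these rows by a monomial order refining the degree. Call a monomial
standard if its reduction is not a linear combination of the reductions of smaller ones.
Divisors of standard monomials are standard, and all their exponents are less than $q$.
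Their reductions form a basis of $\F_q^X$, so the monomials themselves form a basis of
$\R^X$. Since $U_{d-1}\ne\R^X$, one of them has degree at least $d$, and hence involves at
least $d/3$ variables. Its squarefree divisors of degree $j$ are linearly independent
elements of $U_j$.
\end{proof}

\begin{lemma}\label{val}
The valencies of any $2j+1$ distinct basis relations add up to at least $\dim U_j$.
Moreover, $|X|\le(k_{\min}^2+1)^d$.
\end{lemma}

\begin{proof}
Suppose the sum is smaller, and fix $x\in X$. Then some nonzero $f\in U_j$ vanishes on the
sets $xs=\{y:(x,y)\in s\}$ for the given relations $s$. By (\ref{eig}), the mean of $f^2$
on $xs$ equals
$$
\sum_{i\le 2j}\phi_i(t_s)(E_if^2)(x)
$$
for every $s\in S$. This is a polynomial in $t_s$ of degree at most $2j$ with $2j+1$
zeros. So $f=0$, a contradiction.

For $d\ge2$, a ball of radius $2$ in a graph of valency $k_{\min}$ contains at least three
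sets $xs$ and at most $k_{\min}^2+1$ points. Hence $m\le k_{\min}^2$, and this is also
true for $d=1$. Finally, $|X|=\dim U_d\le(m+1)^d$.
\end{proof}

We call the $d+1$ cosines \emph{nodes}. Fix a non-diagonal $r\in S$. For $(x,y)\in s$ let
$W(t_s,t_{s'})$ be the number of $z$ with $(y,z)\in r$ and $(x,z)\in s'$. If $W(t,u)>0$,
then $(t,u)$ is an \emph{arc} and $u$ is a \emph{neighbour} of $t$. We have
\begin{equation}\label{rev}
k_sW(t_s,t_{s'})=k_{s'}W(t_{s'},t_s).
\end{equation}
The arcs therefore form an undirected graph, possibly with loops. It is called the
\emph{diagram} of $r$, and it is connected by primitivity. Let $\theta_j$ be the
eigenvalue of $A_r$ on the image of $E_j$. Then $W\phi_j=\theta_j\phi_j$. So for $j\le d$
and all nodes $t$,
\begin{equation}\label{mom}
\sum_uW(t,u)u^j=M_j(t),
\end{equation}
where $M_j$ is a polynomial of degree at most $j$ in which $t^j$ has coefficient
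$\theta_j$.

\begin{lemma}\label{van}
Let $F\in\C[t,u]$ have degree at most $D\le d/2$. If $F$ vanishes on the arcs leaving some
$2D+1$ nodes, then it vanishes on all arcs.
\end{lemma}

\begin{proof}
By (\ref{mom}), the sum $\sum_uW(t,u)|F(t,u)|^2$ is a polynomial in the real variable $t$
of degree at most $2D$. It has $2D+1$ zeros.
\end{proof}

\section{Arithmetic in the diagram}\label{s3}

From here until the proof of Theorem~\ref{main} we fix an integer $C\ge1$ and a sequence
of primitive $Q$-polynomial schemes with $m>2$ and $d\to\infty$, each with a non-diagonal
relation $r$ of valency $k\le d^C$. The words \emph{fixed} and \emph{bounded}, and the
symbols $O(1)$ and $o(1)$, refer to this sequence unless stated otherwise. Bounds may
depend on other fixed parameters, and assertions are made for all sufficiently large $d$.
We pass to subsequences freely, using the diagonal process when this is done countably
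many times.

By Lemmas~\ref{dim} and~\ref{val} with $j=B+1$, for every fixed integer $B\ge0$,
\begin{equation}\label{few}
|\{s\in S:\ k_s\le d^B\}|\le 2B+2.
\end{equation}
In particular, for fixed $i$, at most $2Ci+2$ nodes are within distance $i$ of the node
$1$ in the diagram of $r$. Our aim in this section is the following substitute for
Leonard's theorem \cite{L}, which treats the case where the diagram is a path.

\begin{theorem}\label{grid}
There are a real polynomial $\tau(z)=\alpha+\beta z^e$ with $e\in\{1,2\}$, and a set
$\Sigma$ of maps $z\mapsto\pm z+i$ with bounded integers $i$, such that:
\begin{enumerate}
\item[\rm(1)] every node is $\tau(z)$ for a real $z$, and its neighbours lie in
$\tau(\Sigma z)$;
\item[\rm(2)] for all but boundedly many nodes $\tau(z)$, every element of
$\tau(\Sigma z)$ is this node or one of its neighbours.
\end{enumerate}
\end{theorem}

Call an algebraic number of bounded degree \emph{moderate} if its height is $d^{O(1)}$.
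For a family of numbers, the exponent is required to be uniform. A polynomial of bounded
degree is moderate if its coefficients are. Moderateness is preserved by boundedly many
field operations, and the roots of a nonzero moderate polynomial are moderate. We need two
facts about such numbers.

\begin{lemma}\label{exp}
Let $x_i=\sum_qc_qq^i$, where $q$ runs over boundedly many distinct nonzero complex
numbers and $c_q\ne0$. Suppose that for some fixed $c>0$ the numbers $x_i$,
$0\le i\le cd$, are moderate elements of $K$. Then each $q$ is a root of unity of bounded
order.
\end{lemma}

\begin{proof}
The coefficients of $\prod_q(Y-q)$ solve a nonsingular Hankel system formed from the first
few $x_i$. So each $q$ is moderate. By inverting a Vandermonde matrix we see that the
numbers $c_qq^i$, and hence $q^i$, are moderate for $0\le i\le cd/2$. Thus $q$ has bounded
degree and height $d^{O(1/d)}\to1$. The theorems of Northcott and Kronecker finish the
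proof.
\end{proof}

The next lemma is an instance of the determinant method of Bombieri and Pila \cite{BP}, in
the $p$-adic form of Heath-Brown \cite{HB}. We include a proof because the field $K$
varies.

\begin{lemma}\label{det}
Fix $B\ge1$. Let $G\in\C[t,\xi]$ be irreducible of bounded degree, with at least $d/2$
zeros in $K^2$ whose coordinates have height at most $d^B$. Then $\deg_\xi G\le49B$.
\end{lemma}

\begin{proof}
Let $\nu=\deg_\xi G\ge1$. By B\'ezout's theorem, boundedly many of the zeros determine $G$
up to a scalar. So we may assume that $G$ is a moderate polynomial over $K$. Discard the
boundedly many zeros at which $\partial G/\partial\xi=0$.

Consider the primes $\fp$ of $K$ above rational primes in $[d^{1/6},2d^{1/6}]$. Their
number tends to infinity, and a nonzero moderate number is a unit at all but boundedly
many of them. So for one such $\fp$ the polynomial $G$ is $\fp$-integral, and at least
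$d/4$ of the zeros are $\fp$-integral with $\partial G/\partial\xi$ a unit. The residue
field has at most $4d^{1/3}$ elements. Hence at least $d^{1/3}/64$ of these zeros have the
same reduction. By Hensel's lemma, on these zeros $\xi$ is given by one $\fp$-integral
power series in $t-t'$, where $t'$ is the first coordinate of one of them.

By B\'ezout's theorem, the $n=\nu^2$ monomials $t^a\xi^b$, $0\le a,b<\nu$, are linearly
independent on these zeros. So their values at some $n$ of the zeros have a nonzero
determinant. Expanding in powers of $t-t'$ shows that it is divisible by
$\fp^{n(n-1)/2}$. Its height is at most $n!\,d^{2B\nu n}$. Since $[K:\Q]\le2$, we get
$$
d^{\,n(n-1)/12}\le (n!)^2d^{\,4B\nu n}.
$$
Thus $\nu^2-1\le48B\nu+o(1)$, and the claim follows.
\end{proof}

\begin{lemma}\label{deg}
The maximal number $\rho$ of neighbours of a node is bounded.
\end{lemma}

\begin{proof}
Fix a large $i$. Split the nodes at distances $1,\dots,3i$ from the node $1$ into $i$
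groups of three consecutive layers. By (\ref{few}) there are at most $8Ci$ such nodes, and
all the layers are nonempty because the diagram is connected. So at least $i/2$ groups
have at most $16C$ nodes. A node in the middle layer of such a group has at most $16C$
neighbours.

By (\ref{mom}), a node has at most $16C$ neighbours if and only if it is a root of
$\det(M_{a+b})_{0\le a,b\le16C}$. The degree of this polynomial is at most $16C(16C+1)$.
So it is zero if $i$ is large enough.
\end{proof}

Set $\Delta=\det(M_{a+b})_{0\le a,b<\rho}$. This is a nonzero polynomial of bounded
degree. Call a node \emph{regular} if it is not a root of $\Delta$, that is, if it has
exactly $\rho$ neighbours. Define $F(t,u)=u^\rho+\sum_{a<\rho}f_a(t)u^a$ by the equations
$$
M_{\rho+b}+\sum_{a<\rho}f_aM_{a+b}=0,\qquad 0\le b<\rho.
$$
Then $\Delta F$ is a polynomial of bounded degree. For a regular node $t$, the roots of
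$F(t,\cdot)$ are its neighbours. So $F$ has distinct roots $u_1,\dots,u_\rho$ in the
algebraic closure of $\C(t)$. Define algebraic functions $w_1,\dots,w_\rho$ by
\begin{equation}\label{wts}
\sum_iw_iu_i^j=M_j
\end{equation}
for $0\le j<\rho$. At a place above a regular node, $w_i$ takes the value $W(t,u_i)$. In
particular $w_i\ne0$. Equation (\ref{wts}) holds for every fixed $j$, because both sides
are rational functions of bounded degree that agree at the regular nodes.

\begin{lemma}\label{sym}
Each $u_i$ is nonconstant, satisfies $F(u_i,t)=0$, and has the same poles as $t$, with the
same orders.
\end{lemma}

\begin{proof}
A constant $u_i$ would be a neighbour of every regular node, contrary to Lemma~\ref{deg}.
Let $G(t,u)$ be the irreducible factor of $\Delta F$ with root $u_i$. It vanishes on an
arc leaving each regular node. All but boundedly many of these arcs also end at a regular
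node, and then $\Delta F$ vanishes on the reversed arc. By B\'ezout's theorem, $G(u,t)$
divides $\Delta(t)F(t,u)$. Hence $F(u_i,t)=0$.

Let $v$ be the normalized valuation at a place of $\C(t,u_1,\dots,u_\rho)$. By
(\ref{wts}), we have $u_i^j=\sum_{a<\rho}c_aM_{j+a}$ for every fixed $j$, where the $c_a$
are functions of bounded degree that do not depend on $j$. So
$$
j\,v(u_i)\ge(j+\rho)\min(0,v(t))-c,
$$
with $c$ bounded and independent of $j$. Since $v(t)$ is bounded, a large $j$ gives
$v(u_i)\ge\min(0,v(t))$. By the first paragraph we may interchange $t$ and $u_i$.
\end{proof}

\begin{lemma}\label{mod}
The nodes are moderate.
\end{lemma}

\begin{proof}
The number $k_st_s$ is an eigenvalue of $A_s$. It is thus an algebraic integer whose
conjugates have modulus at most $k_s$. So the nodes at bounded distance from $1$ are
moderate, and by interpolation so is $M_j$ for fixed $j$. It follows that the elementary
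symmetric functions of $w_1,\dots,w_\rho$ are quotients of moderate polynomials in $t$. At
regular nodes they take integer values between $0$ and $(k+1)^\rho$. If one of them is
nonconstant, then every regular node is a root of a nonzero moderate polynomial. The other
nodes are roots of $\Delta$, and we are done.

Suppose they are all constant. Then the $w_i$ are positive constants. By Lemma~\ref{sym},
the left side of (\ref{wts}) is a polynomial of degree at most $j$, for every $j$. It
agrees with $M_j$ at the regular nodes, so (\ref{wts}) holds for all $j\le d-O(1)$. For
these $j$ we obtain $\theta_j=\sum_iw_iq_i^j$, where $q_i\ne0$ is the value of $u_i/t$ at
a chosen pole of $t$. By Lemma~\ref{exp}, the $q_i$ are roots of unity of bounded order.
So $A_r$ has boundedly many distinct eigenvalues, and the graph $r$ has bounded diameter.
This contradicts (\ref{few}).
\end{proof}

Join two nonconstant algebraic functions $u,u'$ of $t$ when $F(u,u')=0$. By
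Lemma~\ref{sym} this defines an undirected graph. Let $\cO$ be its component containing
$t$, and let $\Omega=\C(\cO)$. Then $\Omega$ is a Galois extension of $\C(t)$.

\begin{lemma}\label{field}
The field $\Omega$ has bounded degree over $\C(t)$ and bounded genus. The cardinality of
$\cO$, which may be infinite, tends to infinity.
\end{lemma}

\begin{proof}
Let $\cO_i(u)$ be the ball of radius $i$ about $u\in\cO$, and put
$\Omega_i(u)=\C(\cO_i(u))$. For fixed $i$, all but boundedly many nodes are at distance
more than $i$ from the non-regular nodes. At a place above such a node, the values of the
functions in $\cO_i(t)$ are exactly the nodes within distance $i$ of it. Hence $|\cO|>i$.

By Lemma~\ref{mod} all nodes have height at most $d^B$ for a fixed $B$. Fix $i$ with
$2^i>49(Bi+1)$. Suppose that for each $l=1,\dots,i$ there is
$v_l\in\cO_l(t)\setminus\Omega_{l-1}(t)$. Then $\C(t,v_1,\dots,v_i)$ has degree at least
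$2^i$ over $\C(t)$. It has a primitive element $\xi=\sum n_lv_l$ with bounded integers
$n_l$. By the first paragraph, the irreducible equation relating $t$ and $\xi$ has at
least $d-O(1)$ zeros in $K^2$ with coordinates of height at most $d^{Bi+1}$. This
contradicts Lemma~\ref{det}.

So $\Omega_{l+1}(t)=\Omega_l(t)$ for some $l<i$. For any $u\in\cO$, some automorphism of
the algebraic closure over $\C$ takes $t$ to $u$. Therefore $\Omega_{l+1}(u)=\Omega_l(u)$,
and $\Omega_l(u')\subset\Omega_l(u)$ whenever $u'$ is joined to $u$. Thus
$\Omega=\Omega_l(t)$. This field is generated by boundedly many functions, each related to
$t$ by an equation of bounded degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
Let $\Gamma$ be the group of automorphisms of the smooth projective curve of $\Omega$ that
preserve $\cO$. The automorphisms used in the last proof show that $\Gamma$ is transitive
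on $\cO$. The stabilizer of $t$ is the Galois group $\Gamma_t$ of $\Omega/\C(t)$. By
Lemma~\ref{sym}, $\Gamma$ permutes the boundedly many poles of $t$. So the subgroup
$\Gamma_0$ fixing each pole has order tending to infinity.

The stabilizer of a point on a curve of bounded positive genus has bounded order. Hence
the curve is the projective line, and $t$ has at most two poles. Choose a coordinate $z$
in which the set of poles is $\{\infty\}$ or $\{0,\infty\}$.

Let $\Sigma$ consist of all $\gamma\in\Gamma$ with $t\circ\gamma\in\{t,u_1,\dots,u_\rho\}$.
This is a symmetric set of bounded size. It generates $\Gamma$, because it contains
$\Gamma_t$ and $\cO$ is connected. Let $T$ be the finite set of points $z$ for which
$t(z)$ is a node. If $t(z)$ is regular, then $\Sigma z\subset T$. Consequently, for
$\gamma$ of bounded word length,
\begin{equation}\label{bdry}
|\{z\in T:\ \gamma z\notin T\}|=O(1).
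\end{equation}

Let $\gamma:z\mapsto qz+b$ be an element of $\Gamma_0$ of bounded length with $q\ne1$. By
(\ref{bdry}) there are a fixed $c>0$ and a point $z\ne\gamma z$ such that
$\gamma^iz\in T$ for $0\le i\le cd$. The node $t(\gamma^iz)$ is a nonconstant Laurent
polynomial in $q^i$ of bounded degree. Either two of its monomials agree at $q$, or
Lemmas~\ref{exp} and~\ref{mod} apply. In both cases $q$ is a root of unity of bounded
order.

By Schreier's lemma, a subgroup of bounded index in $\Gamma$ is generated by boundedly
many elements of bounded length. It follows that the group $\Lambda$ of translations in
$\Gamma_0$ has bounded index in $\Gamma$. So $\Lambda$ is nontrivial, and $\infty$ is the
only pole.

Let $b,b'\in\Lambda$ be nonzero and of bounded length. By (\ref{bdry}), $T$ is a union of
boundedly many progressions with difference $b$, and it contains progressions with
difference $b'$ of any fixed length. So a bounded positive multiple of $b'$ lies in
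$\Z b$, and conversely. Thus, after scaling $z$, we have $\Lambda=\Z$, and the
translations of bounded length are bounded integers.

Since $\Gamma$ normalizes $\Lambda$, its elements have the form $z\mapsto\pm z+b$. Hence
$e=|\Gamma_t|\le2$. If $\Sigma$ contains a reflection, put the origin at the centre of
one, choosing it in $\Gamma_t$ when $e=2$. Then $\Sigma$ has the required form,
$t=\alpha+\beta z^e=\tau(z)$, and (2) holds at the regular nodes.

The product $\prod_{\gamma\in\Sigma}(u-\tau(\gamma z))$ is $\Gamma_t$-invariant, so it is
a polynomial in $t,u$ of bounded degree. By Lemma~\ref{van} it vanishes on all arcs. This
proves (1), except for reality.

The set $T$ contains three points in progression with a nonzero integer difference, and
the nodes are real. So $\beta$ is real. If $e=2$, these three points are real as well, and
then $T\subset\R$ because the diagram is connected. If $e=1$, all points of $T$ have the
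same imaginary part. This part is zero if $\Sigma$ contains a reflection, and otherwise we
make it zero by moving the origin. In either case $\alpha$ is real.
\end{proof}

\section{Relations of small valency}\label{s4}

We keep the notation of Theorem~\ref{grid}, and assume that $e$ and $\Sigma$ do not depend
on $d$. Let $\tau(z_0)=1$. Every node is then $\tau(z)$ with $z\in\pm z_0+\Z$.

\begin{lemma}\label{far}
If $e=2$ or $\Sigma$ contains a reflection, then $|z_0|\to\infty$.
\end{lemma}

\begin{proof}
Let $e=1$, and say $\beta>0$. All nodes are at most $1$, so they have $z\le z_0$. By
Theorem~\ref{grid}(2), all but boundedly many of them also satisfy $-z\le z_0+O(1)$. There
are $d+1$ nodes, so $z_0\to\infty$.

Let $e=2$, and suppose that $z_0$ is bounded on a subsequence. Let $J$ bound the integers
occurring in $\Sigma$. For $|z|>J$ the numbers $\tau(z+i)$, $|i|\le J$, are distinct. By
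(\ref{mom}) and Lagrange interpolation there are rational functions $R_i$ of bounded
degree such that
$$
W(\tau(z),\tau(z+i))=R_i(z)
$$
whenever $|z|>J$ and $\tau(z)$ is a node. Here the left side is zero if $\tau(z+i)$ is not
a node. As the diagram is connected and $\tau$ is even, we may assume that $R_i\ne0$ for a
fixed $i>0$.

Write $R_i$ as a scalar times a quotient of two polynomials whose largest coefficients
have modulus $1$. We may assume that both polynomials converge. Then for bounded $z$
beyond a fixed threshold, $R_i(z)\ne0$ and $R_i(z)/R_i(-z-i)$ is bounded. If $\tau(z)$ is
a node, then so is $\tau(z+i)$, and by (\ref{rev}) this quotient is the ratio of their
valencies. Start with a node at bounded distance from $1$ and beyond the threshold, and
iterate. For one fixed $B$ we obtain arbitrarily many relations of valency at most $d^B$,
contrary to (\ref{few}).
\end{proof}

Replacing $z$ by $-z$ if necessary, we can now write
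\begin{equation}\label{ell}
\tau(z_0+h)=1-\eps\,\ell(h),\qquad \ell(h)=h+\eta h^2,
\end{equation}
where $\eps>0$ and $\eta\to0$. Let $H$ be the set of fixed integers $h$ for which
$\tau(z_0+h)$ is a node at bounded distance from $1$. Denote the corresponding relation by
$s_h$. We pass to a subsequence on which no further integer can acquire this property.
Clearly $0\in H\subset\Z_{\ge0}$.

The set $H$ is infinite. Indeed, there are arbitrarily many nodes at bounded distance from
$1$, and each is $\tau(\pm z_0+h)$ with $h$ bounded. The minus sign is needed only when
$e=1$ and $\Sigma$ contains a reflection. In that case Theorem~\ref{grid}(2) gives all but
boundedly many of the nodes with a minus sign distinct neighbours with a plus sign.

For $a\in H$ there is an integer $J_a$, independent of $h$, such that
\begin{equation}\label{jump}
s_hs_a\subset\{s_{h'}:\ h'\in H,\ |h'-h|\le J_a\},\qquad h\in H.
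\end{equation}
To see this, note that the distance in the diagram from $s_h$ to a relation in $s_hs_a$ is
at most the distance from $s_0$ to $s_a$. So the cosine of that relation is
$t=\tau(\pm(z_0+h)+i)$ with $|i|\le J_a$. If $e=1$, the minus sign would make $(1-t)/\eps$
unbounded, by Lemma~\ref{far}. This is impossible, because $\sqrt{2(1-t)}$ is a Euclidean
distance and obeys the triangle inequality.

For an integer $J\ge0$ set
\begin{equation}\label{FJ}
F_J(t,u)=\prod_{|i|\le J}\bigl(u-\tau(z+i)\bigr),\qquad t=\tau(z).
\end{equation}
This is a polynomial in $t,u$ with leading form $(u-t)^{2J+1}$.

\begin{theorem}\label{semi}
Let $a,h\in H$ and $a\ne0$.
\begin{enumerate}
\item[\rm(1)] The eigenvalue of $A_{s_a}$ on the image of $E_j$ is $P_a(j)$, where $P_a$
is a nonconstant polynomial of bounded degree.
\item[\rm(2)] We have $a+h\in H$, and $a+h$ is the largest $h'$ with $s_{h'}\in s_hs_a$.
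\end{enumerate}
\end{theorem}

\begin{proof}
Put $J=J_a$. By (\ref{jump}) and Lemma~\ref{van}, $F_J$ vanishes on all arcs of the
diagram of $s_a$. For that diagram, $\sum_uW(t,u)F_J(t,u)u^j$ is zero at all nodes. If
$j+2J+1\le d$, then (\ref{mom}) turns this into a polynomial identity. The coefficient of
$t^{j+2J+1}$ shows that the difference of order $2J+1$ of the sequence of eigenvalues
vanishes. Since $P_a(1)\ne P_a(0)$, we obtain (1). Put $P_0=1$. We may assume that each
$D_h=\deg P_h$ is independent of $d$.

By (\ref{rec}), for $0<j<d$,
\begin{equation}\label{op}
-\eps\ell(h)P_h(j)=b_j\bigl(P_h(j+1)-P_h(j)\bigr)+c_j\bigl(P_h(j-1)-P_h(j)\bigr).
\end{equation}
Take these equations for two distinct nonzero $h\in H$ as a linear system for $b_j,c_j$.
Its determinant is a polynomial in $j$. It is nonzero at $j=1$, because
$\phi_0,\phi_1,\phi_2$ are linearly independent on any three nodes. So, with boundedly
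many exceptions, $b_j$ and $c_j$ are the values of rational functions $b$ and $c$ of
bounded degree. Thus (\ref{op}) is an identity of rational functions for every fixed
$h\in H$.

Put $\sigma=\max(\deg(b+c)-2,\ \deg(b-c)-1)$. The operator on the right of (\ref{op})
takes a monic polynomial of degree $D$ to
$$
(\lambda D^2+\mu D)\,j^{D+\sigma}+\text{terms of lower degree},
$$
where $(\lambda,\mu)\ne(0,0)$. Since $\ell(a)\ne0$, we have $\sigma\ge0$. If $\sigma>0$,
then $\lambda D_h+\mu=0$ for $h\ne0$, so all these $D_h$ coincide. This is impossible,
because the $P_h$ are eigenfunctions with distinct eigenvalues and $H$ is infinite. Hence
$\sigma=0$ and $-\eps\ell(h)=\lambda D_h^2+\mu D_h$. In particular the $D_h$ are distinct.
Dividing by $-\eps$ and passing to the limit, we get constants $\lambda',\mu'$ with
$$
h=\lambda'D_h^2+\mu'D_h,\qquad h\in H.
$$

The product $P_aP_h$ is a linear combination, with positive coefficients, of the $P_{h'}$
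with $s_{h'}\in s_hs_a$. So the largest of the degrees $D_{h'}$ is $D_a+D_h$. For the
corresponding $h'$ we have $h'-h=\lambda'(2D_aD_h+D_a^2)+\mu'D_a$. As $D_h$ can be
arbitrarily large, (\ref{jump}) forces $\lambda'=0$. Thus $D_h$ is proportional to $h$,
and (2) follows.
\end{proof}

Divide the elements of $H$ by their greatest common divisor, and rescale $z$, $\tau$,
$\eps$ and $\eta$ accordingly. Then (\ref{ell}) and Theorem~\ref{semi} remain valid, and
$H$ is an additive semigroup with finite complement in $\Z_{\ge0}$. From now on
(\ref{FJ}) refers to the new coordinate.

\section{Geometry in the intervals}\label{s5}

In this section we prove that $1\in H$. Write $\partial(x,y)=h$ if $(x,y)\in s_h$. By
Theorem~\ref{semi}, $\partial(x,z)$ is defined whenever $\partial(x,y)$ and
$\partial(y,z)$ are, and the triangle inequality holds. Put $\bar x=\hat x/\sqrt{2\eps}$.
By (\ref{ell}),
\begin{equation}\label{euc}
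\|\bar x-\bar y\|^2=\partial(x,y)+o(1).
\end{equation}

For $\partial(x,y)=h$ and $a\in H$ set
$$
Z_a(x,y)=\{z:\ \partial(x,z)=a,\ \partial(z,y)=h-a\},\qquad p_a(h)=|Z_a(x,y)|.
$$
Then $p_a(h)>0$ if and only if $h-a\in H$. The union $I(x,y)$ of these sets is an
\emph{interval} of length $h$. A \emph{chain} of type $(a_1,\dots,a_n)$ is a sequence
$x_0,\dots,x_n$ with $\partial(x_{i-1},x_i)=a_i$ and $\partial(x_0,x_n)=\sum a_i$. The
number of such chains with given ends depends neither on the ends nor on the order of the
$a_i$.

\begin{lemma}\label{pa}
For $a\in H$ there is a polynomial $Q_a$ of degree at most $4a$, depending on the scheme,
such that $Q_a(h)=(1+o(1))\,p_a(h)$ for every fixed $h\in H$.
\end{lemma}

\begin{proof}
Let $\partial(x,y)=h$, and consider
$$
\sum_{z:\ \partial(x,z)=a}\ \ \prod_{-a<i\le a}\bigl(\ell(\partial(z,y))-\ell(h+i)\bigr).
$$
By (\ref{mom}) for the relation $s_a$, and by (\ref{ell}), this is a polynomial in $h$ of
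degree at most $4a$. By the triangle inequality only the points of $Z_a(x,y)$ contribute,
and each contributes $(2a)!+o(1)$.
\end{proof}

The matrix identity in the next proof is a higher-order analogue of Terwilliger's
tridiagonal relation \cite{T93}.

\begin{lemma}\label{chain}
Given $a,c\in H$ with $a\ne0$, and an integer $b\ge1$, there is an integer $N$ with the
following property. Let $n$ be fixed, let $\partial(x,y)=na+c$, and let $f$ be a
polynomial of degree at most $b$ on $\R^m\times\R^m$. For $0\le l\le n$ consider the
chains from $x$ to $y$ that consist of $l$ steps of length $a$, a step $(z,z')$ of length
$c$, and $n-l$ steps of length $a$. Then the mean of $f(\bar z,\bar z')$ over these chains
is a polynomial in $l$ of degree less than $N$.
\end{lemma}

\begin{proof}
For $|i|\le b$, the plane curve $j\mapsto(P_a(j),P_a(j+i))$ has degree at most $D_a$, and
its only point at infinity is $(1:1:0)$. So its equation has a power of $Y_1-Y_2$ as
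leading form. Multiply these equations together and by a suitable power of $Y_1-Y_2$. We
obtain a polynomial $\sum g_{\kappa\lambda}Y_1^\kappa Y_2^\lambda$ that vanishes on all
the curves and has leading form $(Y_1-Y_2)^N$, where $N=(2b+1)D_a$.

Let $\Xi$ be the matrix with entry $f(\bar z,\bar z')$ at $(z,z')\in s_c$ and zero
elsewhere. It is a sum of matrices $f_1A_{s_c}f_2$, where $f_1$ and $f_2$ are
multiplications by polynomials whose degrees add up to at most $b$. Hence
$E_j\Xi E_{j'}=0$ for $|j-j'|>b$. With $A=A_{s_a}$ this gives
$$
\sum g_{\kappa\lambda}A^\kappa\,\Xi A^\lambda=0.
$$
Multiply by $A^l$ on the left and by $A^{n-N-l}$ on the right, and take the $(x,y)$-entry.
The terms with $\kappa+\lambda<N$ vanish by the triangle inequality. So the sequence
$(A^l\,\Xi A^{n-l})_{x,y}$ has zero difference of order $N$. It remains to divide by the
number of chains, which does not depend on $l$.
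\end{proof}

\begin{lemma}\label{fin}
For fixed $a,h\in H$ the number $p_a(h)$ is bounded.
\end{lemma}

\begin{proof}
Let $a\ne0$. If $n$ is large, then $na-h\in H$, and the triangle inequality gives
$p_a(h)\le p_a(na)$. So it is enough to bound $p_a(na)$ for large fixed $n$.

Take $N$ from Lemma~\ref{chain} with $b=1$ and $c=0$. After normalization, we may assume
that the polynomials $Q_{la}$, $0<l<N$, converge to nonzero polynomials. So for large
fixed $n>N$ the ratios $p_{la}((n-1)a)/p_{la}(na)$ are bounded away from zero.

Let $\partial(x,y)=na$. Give each set $Z_{la}(x,y)$ the uniform probability measure, and
define
$$
\Phi:\bigoplus_{0<l<N}L^2(Z_{la}(x,y))\to\R^m,\qquad
\Phi g=\sum_l\mathbb{E}_{z\in Z_{la}(x,y)}\,g(z)(\bar z-\bar x).
$$
By (\ref{euc}), the Hilbert--Schmidt norm of $\Phi$ is bounded. Let
$y'\in Z_{(n-1)a}(x,y)$. By Lemma~\ref{chain}, the mean of $\bar z-\bar x$ over
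$Z_{la}(x,y')$ is a polynomial in $l$ of degree less than $N$. It is zero at $l=0$. So its
value $\bar y'-\bar x$ at $l=n-1$ is a fixed linear combination of its values at $0<l<N$.
For these $l$, the set $Z_{la}(x,y')$ is a subset of $Z_{la}(x,y)$ of measure bounded away
from zero. Therefore $\bar y'-\bar x=\Phi g$ with $\|g\|$ bounded.

Only boundedly many singular values of $\Phi$ exceed any fixed positive number. So all the
vectors $\bar y'-\bar x$ lie within $1/8$ of a bounded ball in a subspace of bounded
dimension. By (\ref{euc}) their mutual distances exceed $1/2$. Hence their number
$p_a(na)$ is bounded.
\end{proof}

We may now assume that the numbers $p_a(h)$ do not depend on $d$. By Lemma~\ref{pa}, each
$p_a$ is then a polynomial on $H$.

Intervals of a given length, as metric spaces with two marked ends, fall into finitely
many isometry types. We may assume that the proportion of each type converges. Call a type
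\emph{typical} if this limit is positive. Every subinterval of a typical interval is
typical. Indeed, among the chains $x,z,z',y$ of a given type, both $(x,y)$ and $(z,z')$
are uniformly distributed in their basis relations, and each pair $(x,y)$ lies in
boundedly many such chains.

By (\ref{euc}), a typical interval $I(x,y)$ can be realized in a Euclidean space so that
$x=0$ and $\|z-z'\|^2=\partial(z,z')$. We identify it with this realization. By passing to
the limit, Lemma~\ref{chain} holds for polynomials on the realization, with the same $N$.

\begin{lemma}\label{par}
If $z$ lies in a typical interval $I(0,y)$, then so does $y-z$.
\end{lemma}

\begin{proof}
Fix nonzero $a,c\in H$. Call a chain $x,z,z'$ of type $(a,c)$ \emph{bad} if $I(x,z')$ is
typical and does not contain $x+z'-z$. It suffices to show that the proportion of bad
chains tends to zero.

Take a typical interval $I(0,y)$ of length $na+c$ and consider the chains of
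Lemma~\ref{chain}. For a vector $v$ that occurs as $z'-z$ for some $l$, let $\mu_v(l)$ be
the probability that $z'-z=v$. The inner product $\langle z'-z,v\rangle$ lies in
$\frac12\Z\cap[-c,c]$, and it equals $c$ only when $z'-z=v$. So the indicator of this
event is a polynomial of degree at most $4c$. Hence $\mu_v$ is a polynomial of degree less
than $N$, where $N$ does not depend on $n$.

Rescale $[0,n]$ to $[0,1]$ and use the equivalence of norms on polynomials of degree less
than $N$. For $n\ge N$ this gives
$$
|\mu_v(1)-\mu_v(0)|\le\frac{C_N}{n^2}\sum_{l=0}^n\mu_v(l),
\qquad\text{so}\qquad
\sum_v|\mu_v(1)-\mu_v(0)|\le\frac{2C_N}{n}.
$$
Thus for $l=1$, with probability at least $1-2C_N/n$, the vector $v=z'-z$ has
$\mu_v(0)>0$. Then $v$ is a point of $I(0,y)$ with $\|v\|^2=c$ and $\|z'-v\|^2=a$. So
$v\in I(0,z')$, and the chain $0,z,z'$ is not bad.

The initial part $x,z,z'$ of a uniformly random chain in $X$ is uniformly distributed.
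Therefore the upper limit of the proportion of bad chains is at most $2C_N/n$, for every
large $n$.
\end{proof}

By Lemma~\ref{par}, two consecutive step vectors of a chain in a typical interval can be
interchanged. So the step vectors can be permuted arbitrarily.

\begin{theorem}\label{nogap}
The semigroup $H$ contains $1$.
\end{theorem}

\begin{proof}
Counting chains gives $p_b(h)p_{b'}(h-b)=p_{b+b'}(h)p_b(b+b')$ for large $h$. So
$\deg p_b$ is additive in $b$. Since $H$ contains consecutive integers, $\deg p_b=\delta b$
for an integer $\delta$. The polynomial $p_b$ vanishes on the $b$ elements of
$H\setminus(H+b)$, so $\delta\ge1$.

Let $a$ be the least nonzero element of $H$. Take a typical interval $I(0,y)$ of length
$h=na$. In the rest of this proof asymptotic notation refers to $n\to\infty$. Put
$$
Z=Z_a(0,y),\qquad p=p_a(h),\qquad p'=p_a(h-a),
$$
and let $V$ be the span of $Z$. Permuting the steps of chains of type $(a,\dots,a)$ shows
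that every $Z_{la}(0,y)$ lies in $V$, and that the mean of $Z$ is $y/n$.

For $u\in Z$ we have $\langle u,y\rangle=a$. Hence $Z_a(0,y-u)$ consists of the $u'\in Z$
orthogonal to $u$. So there are $p'$ such $u'$, and their mean is $(y-u)/(n-1)$. Let $B$
be the symmetric $\{0,1\}$-matrix indexed by $Z$ with $B_{u,u'}=1$ exactly when
$\langle u,u'\rangle\ne0$. For $v\in V$ orthogonal to $y$ we obtain
$$
\sum_{u'\in Z}B_{u,u'}\langle u',v\rangle=\frac{p'}{n-1}\langle u,v\rangle.
$$
So $p'/(n-1)$ is an eigenvalue of $B$ of multiplicity at least $\dim V-1$. The trace of
$B^2$ is $p(p-p')$, and $p'/p=1-\delta a/n+O(n^{-2})$. Therefore
\begin{equation}\label{dimV}
\dim V\le1+\frac{(n-1)^2\,p(p-p')}{p'^2}=\delta h+O(1).
\end{equation}

Suppose $\delta\ge2$. Distinct points of $Z$ have $a\le\partial\le2a$, so their inner
products take at most $a+1$ values. The absolute bound for spherical codes \cite{DGS}
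gives $p\le(\dim V+1)^{a+1}=O(h^{a+1})$. Hence $2a\le\delta a\le a+1$, and $a=1$.

Suppose $\delta=1$. Then $p_b$ is determined by its zeros in $H\setminus(H+b)$ and by
$p_b(b)=1$. Let $G=\Z_{\ge0}\setminus H$ and $\pi(Y)=\prod_{g\in G}(Y-g)$. The indicator
of $H\setminus(H+b)$ is that of $\{0,\dots,b-1\}$, plus that of $G+b$, minus that of $G$.
So
$$
p_b(h)=\binom hb\frac{\pi(b)\,\pi(h-b)}{\pi(0)\,\pi(h)}.
$$
Summing over the multiples $b$ of $a$ in $[h/4,3h/4]$, we find at least $c\,2^hh^{|G|}$
points of the interval in $V$, where $c>0$ is independent of $n$. Their squared distances
satisfy the triangle inequality, so no three of them form an obtuse angle. By the theorem
of Danzer and Gr\"unbaum \cite{DG}, such a set has at most $2^{\dim V}$ points. In view of
(\ref{dimV}), this is possible only if $G=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $m\le2$, the points $\hat x$ lie on a circle, so all valencies are at most $2$. A
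primitive scheme with this property and $d\ge2$ is the scheme of a polygon. So if the
theorem fails, there is a sequence of counterexamples as in Section~\ref{s3}.

By Theorem~\ref{nogap}, we may consider the diagram of $s_1$. By the triangle inequality,
the polynomial $F_1$ of (\ref{FJ}) vanishes on the arcs leaving the nodes $\tau(z_0+h)$,
$h\in H$. By Lemma~\ref{van} it vanishes on all arcs. So a node $\tau(z)$ has no
neighbours other than itself and $\tau(z\pm1)$. The diagram is connected, and the only
neighbour of the node $1$ is $\tau(z_0+1)$. Hence, apart from loops, the diagram is the
path
$$
\tau(z_0),\ \tau(z_0+1),\ \dots,\ \tau(z_0+d).
$$
Thus the scheme is $P$-polynomial, and its $i$th cosine is a polynomial in $i$ of degree
at most $2$. By the classification quoted in the Appendix it belongs to one of the listed
families, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
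We may assume that $m>2$. Let $\log|X|>k_{\min}^{\,\eps}$, with $|X|$ large. By
Lemma~\ref{val},
$$
d\ge\frac{\log|X|}{\log(k_{\min}^2+1)}\ge(\log|X|)^{1/2}.
$$
So $d$ is large and $k_{\min}\le d^{\,2/\eps}$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{babai}]
Let $k\ge3$ and $|X|>2^k$, with $|X|$ large. As in the last proof, $d$ is large and the
scheme is listed in Theorem~\ref{main}. We go through the primitive members of the list.

Hamming and Doob schemes have $|X|=q^d$ and $k=d(q-1)$, where $q\ge3$. Halved and folded
$n$-cubes have $n$ odd, $k=n$ and $|X|=2^{n-1}$. The folded halved $n$-cube has
$k=\binom n2$, and the folded graph of $J(2n,n)$ has $k=n^2$. The scheme $J(n,d)$ with
$n\ge2d+2$ has $k\ge n$. In all these cases $|X|\le2^k$, so only $J(2d+1,d)$ remains.

For large $k$, the value of $k_{\max}$ in Example~\ref{odd} exceeds $2^k$, which gives the
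stated bound. Finally, if $k_{\min}\le2$, the scheme is that of an edge or a polygon, and
$k_{\max}\le2$.
\end{proof}

\section*{Appendix: $Q$-polynomial schemes}

The standard facts below can be found in \cite{BI,BCN}. A \emph{symmetric association
scheme} with $d$ classes consists of a finite set $X$ and a partition $S$ of $X^2$ into
$d+1$ symmetric \emph{basis relations}. One of them is the diagonal, and their adjacency
matrices $A_s$ span an algebra, the \emph{adjacency algebra}. The row sum $k_s$ of $A_s$
is the \emph{valency} of $s$. We write $ss'$ for the set of relations whose matrices occur
in $A_sA_{s'}$. The scheme is \emph{primitive} if every non-diagonal basis relation is a
connected graph. Its \emph{splitting field} is generated over $\Q$ by the eigenvalues of
the $A_s$.
\medskip

The scheme is \emph{$Q$-polynomial} if the primitive idempotents of its real adjacency
algebra can be ordered as $E_0,\dots,E_d$ so that
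\begin{equation}\label{eig}
E_j=\frac{\operatorname{rank}E_j}{|X|}\sum_{s\in S}\phi_j(t_s)A_s,
\qquad A_sE_j=k_s\phi_j(t_s)E_j,
\end{equation}
where $\phi_j$ is a real polynomial of degree $j$, $\phi_j(1)=1$ and $\phi_1(t)=t$. The
numbers $t_s$ are the \emph{cosines}. They are distinct, and the diagonal has cosine $1$.
There are unit vectors $\hat x\in\R^m$ with $\langle\hat x,\hat y\rangle=t_s$ for
$(x,y)\in s$, and $U_j$ is the image of $E_0+\dots+E_j$. Multiplication by a function
$f\in U_b$ is self-adjoint and maps $U_j$ into $U_{j+b}$. Hence $E_jfE_{j'}=0$ for
$|j-j'|>b$. For $0<j<d$ there are real numbers $b_j,c_j$ with
\begin{equation}\label{rec}
(t-1)\phi_j=b_j(\phi_{j+1}-\phi_j)+c_j(\phi_{j-1}-\phi_j).
\end{equation}

The scheme is \emph{$P$-polynomial} if its basis relations are the distance relations of a
distance-regular graph. Equivalently, the diagram of some basis relation is a path, apart
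from loops.

Consider a $Q$-polynomial distance-regular graph of sufficiently large diameter whose
$i$th cosine is a polynomial in $i$ of degree at most $2$. These are the types II, IIA,
IIB and IIC of \cite{BI}. Such a graph is a Hamming, Doob or Johnson graph, a halved cube,
a folded cube, a folded Johnson graph or a folded halved cube. For the linear case see
\cite[Theorem~6.1.1]{BCN}. In the quadratic case the intersection arrays were found by
Terwilliger \cite{T86,T88}, and they determine the graphs by \cite[9.2.7]{BCN} and
\cite[Theorem~5.4]{GK}. The survey \cite{DKT} gives the history of this classification.

\end{document}
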